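\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\gentime}{gentime}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}(\operatorname{mod} A)}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
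\newcommand{\fq}{\mathfrak{q}}

\title[Rouquier dimension via chains of primes]{The Rouquier dimension of a regular ring via chains of prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Letz's theorem that the perfect complexes over a regular ring have Rouquier dimension equal to the Krull dimension of the ring. The lower bound is an induction along a chain of prime ideals, and the only commutative algebra it uses is the ascending chain condition. The argument works in any Ext-noetherian triangulated category, where it improves the lower bound from depth to Krull dimension. It also proves Mifune's bound for noetherian rings without big Cohen--Macaulay algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The Rouquier dimension of a triangulated category is the least number of cones that suffices to build all objects from a single one, up to sums, summands and suspensions. A lower bound has to hold against every possible generator, and this is the difficult half of the following theorem of Letz \cite[Theorem~A]{Letz}.

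\begin{introthm}\label{intro:regular}
Every non-zero commutative noetherian regular ring $A$ satisfies
\[
\Rdim(\Perf(A)) = \dim(A)\,.
\]
\end{introthm}

The upper bound comes from global dimension \cite{KK}, and Rouquier had settled the case of algebras of finite type over a field \cite{Rouquier}. Letz obtains the lower bound from a sequence of ghost maps between Koszul objects. To see that their composition is non-zero, she computes the morphisms out of an iterated Koszul object, and uses that powers of a regular sequence form a regular sequence and that $x_1^{n_1}\cdots x_t^{n_t}$ is non-zero modulo $x_1^{n_1+1},\ldots,x_t^{n_t+1}$. This gives depth as a lower bound, and the theorem follows by localization. Mifune \cite{Mifune} extended the method to show $\dim(A) \leq \Rdim(\Db)$ for every commutative noetherian ring $A$. There the non-vanishing is deduced from the existence of big Cohen--Macaulay algebras \cite{Andre}.

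The proof below needs no regular sequences, no localization and no computation of the Hom-modules of iterated Koszul objects. It gives the following more general statement.

\begin{introthm}\label{intro:general}
Let $\T$ be a triangulated category that is linear over a graded-commutative ring $R$. If $M \in \T$ is such that the $R$-module $\Hom^*_\T(M,X)$ is noetherian for every $X \in \T$, then
\[
\dim_R \End^*_\T(M) \leq \Rdim(\T)\,.
\]
\end{introthm}

This is Theorem~\ref{dim_leq_Rdim}. It implies Letz's depth bound \cite[Theorem~B]{Letz} and Mifune's theorem; see Corollary~\ref{depth_leq_Rdim} and Theorem~\ref{rings}. Under a different finiteness hypothesis, Bergh, Iyengar, Krause and Oppermann \cite{BIKO} proved the bound $\dim_R \End^*_\T(M)-1$. To our knowledge Theorem~\ref{intro:general} has not appeared before.

The use of Koszul objects for such bounds goes back to \cite{BIKO}. The idea of multiplying the Koszul map by a power of the ring element to make it ghost is due to Letz \cite[Lemma~2.3]{Letz}, and we use its dual form, as in \cite{Mifune}. What is new is the proof that the composition is non-zero. We keep its annihilator inside a prime ideal, and each further map costs one step in a chain of primes. This is possible once the Koszul object is formed on $x^{2n+1}$ in place of $x^{n+1}$, for a suitable $n$. The whole argument is in Lemma~\ref{step}.

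\section{Rouquier dimension}

This section collects standard material from \cite{ABIM,BvdB,Rouquier}. Throughout, $\T$ is a triangulated category with suspension $\Sigma$, and $G$ is an object of $\T$.

\subsection{Level}

Write $\add(G)$ for the class of finite direct sums of objects $\Sigma^i G$ with $i \in \mathbb{Z}$. Set $\add(G)^{\star 0} = \{0\}$. For $t \geq 1$, an object $W$ belongs to $\add(G)^{\star t}$ if there is an exact triangle
\[
W' \to W \to W'' \to \Sigma W' \quad\text{with } W' \in \add(G)^{\star (t-1)} \text{ and } W'' \in \add(G)\,.
\]
By the octahedral axiom, one may equally ask for $W' \in \add(G)$ and $W'' \in \add(G)^{\star (t-1)}$. The direct summands of objects in $\add(G)^{\star t}$ form $\thick^t(G)$, and the union of these classes is the thick subcategory $\thick(G)$ generated by $G$. The \emph{level} of an object $X$ is
\[
\level^G_\T(X) = \inf\{t \mid X \in \thick^t(G)\}\,.
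\]

\subsection{Generation time and Rouquier dimension}

One calls $G$ a \emph{generator} if $\thick(G) = \T$. The \emph{generation time} of a generator and the \emph{Rouquier dimension} of $\T$ are
\[
\gentime_\T(G) = \sup_{X \in \T} \level^G_\T(X) - 1 \quad\text{and}\quad \Rdim(\T) = \inf_G \gentime_\T(G)\,,
\]
where the infimum runs over all generators and is $\infty$ if there are none.

\subsection{Coghost maps}\label{coghost}

A morphism $g \colon N \to N'$ is \emph{$G$-coghost} if $ug = 0$ for all $u \colon N' \to \Sigma^i G$ and all $i \in \mathbb{Z}$. The well-known coghost lemma, see \cite[Lemma~4.11]{Rouquier}, says: if
\[
N_0 \xrightarrow{g_1} N_1 \xrightarrow{g_2} \cdots \xrightarrow{g_t} N_t
\]
are $G$-coghost maps with non-zero composition, then $\level^G_\T(N_t) > t$.

Indeed, any $u \colon N_t \to W$ with $W \in \add(G)^{\star t}$ satisfies $u g_t \cdots g_1 = 0$. This is clear for $t=0$. For $t \geq 1$ and a triangle as above, $u g_t$ becomes zero in $W''$, so it factors through $W'$ and induction applies. Thus no such $u$ is a split monomorphism when $g_t \cdots g_1 \neq 0$.

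\section{Krull dimension and Rouquier dimension}

Fix a graded-commutative ring $R$, which need not be noetherian. Elements, ideals and submodules are always homogeneous. We assume that $\T$ is \emph{$R$-linear}: each
\[
\Hom^*_\T(M,N) = \bigoplus_{i \in \mathbb{Z}} \Hom_\T(M,\Sigma^i N)
\]
is a graded $R$-module, and composition is $R$-bilinear with the usual signs. We write $\End^*_\T(M) = \Hom^*_\T(M,M)$. If all modules $\Hom^*_\T(M,N)$ are noetherian, $\T$ is called \emph{Ext-noetherian}. For Theorem~\ref{intro:regular} it is enough to consider a commutative ring $R$ in degree zero, and then all degrees below can be ignored.

\subsection{Koszul objects}

For $y \in R$ of degree $|y|$ and $N \in \T$, complete the morphism given by $y \cdot \id_N$ to an exact triangle
\[
\Sigma^{-|y|} N \xrightarrow{\ y\ } N \xrightarrow{\ \pi\ } C \to \Sigma^{1-|y|} N\,.
\]
Up to suspension, $C$ is the \emph{Koszul object} of $y$ on $N$. We use two immediate consequences of exactness. First, $y\pi = 0$. Second, for each $M \in \T$, the kernel of
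\[
\pi \circ - \colon \Hom^*_\T(M,N) \to \Hom^*_\T(M,C)
\]
is $y \Hom^*_\T(M,N)$.

\subsection{Chains of prime ideals}

The \emph{Krull dimension} $\dim_R E$ of a graded $R$-module $E$ is the supremum of the lengths $d$ of chains $\fp_0 \subsetneq \cdots \subsetneq \fp_d$ of prime ideals containing $\ann_R(E)$. For a morphism $f$ we write $\ann_R(f) = \{r \in R \mid rf = 0\}$. By bilinearity, $\ann_R(\id_M)$ is the annihilator of $\End^*_\T(M)$.

\begin{lemma}\label{step}
Let $\fp \subsetneq \fq$ be prime ideals of $R$, and let $f \colon M \to N$ be a morphism with $\ann_R(f) \subseteq \fp$. If $\Hom^*_\T(N,G)$ and $\Hom^*_\T(M,N)$ are noetherian, then there is a $G$-coghost map $g \colon N \to N'$ with $N' \in \thick(N)$ and $\ann_R(gf) \subseteq \fq$.
\end{lemma}

\begin{proof}
Pick $x \in \fq \setminus \fp$. Squaring it if necessary, we may assume that $x$ has even degree, and so is central. On the noetherian modules
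\[
\Hom^*_\T(N,G) \quad\text{and}\quad \Hom^*_\T(M,N)/Rf
\]
the kernels of the powers of $x$ stabilize. So there is an $n$ such that, in either module, every element killed by a power of $x$ is killed by $x^n$. Let $\pi \colon N \to C$ be the map to the cone of $x^{2n+1}$ as above, and set
\[
g = x^n \pi \colon N \to N' = \Sigma^{n|x|} C\,.
\]

For $u \in \Hom^*_\T(C,G)$, the element $u\pi$ of $\Hom^*_\T(N,G)$ is killed by $x^{2n+1}$, because $\pi$ is. Hence it is killed by $x^n$. This says that $g$ is $G$-coghost.

Now let $r \in \ann_R(gf)$. Then $\pi \circ (x^n r f) = 0$, so
\[
x^n r f = x^{2n+1} h \quad\text{for some } h \in \Hom^*_\T(M,N)\,.
\]
The class of $h$ modulo $Rf$ is killed by $x^{2n+1}$, hence by $x^n$. Thus $x^n h = sf$ for some $s \in R$, and substituting gives
\[
x^n (r - xs) f = 0\,.
\]
Since $\ann_R(f) \subseteq \fp$ and $x \notin \fp$, we get $r - xs \in \fp$. Therefore $r \in \fq$.
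\end{proof}

The last paragraph is the familiar proof of the Artin--Rees lemma for a principal ideal, applied to the submodule $Rf$. It remains to iterate the lemma.

\begin{theorem}\label{dim_leq_Rdim}
Let $\T$ be an $R$-linear triangulated category, and let $M \in \T$ be such that $\Hom^*_\T(M,X)$ is noetherian for every $X \in \T$. Then
\[
\dim_R \End^*_\T(M) \leq \Rdim(\T)\,.
\]
\end{theorem}

\begin{proof}
By the long exact sequences, $\Hom^*_\T(N,X)$ is noetherian for all $N \in \thick(M)$ and $X \in \T$. Let $G$ be a generator, and let $\fp_0 \subsetneq \cdots \subsetneq \fp_d$ be prime ideals containing $\ann_R(\id_M)$. Starting from $f = \id_M$, apply Lemma~\ref{step} to each inclusion in turn. This yields $G$-coghost maps
\[
M = N_0 \xrightarrow{g_1} N_1 \xrightarrow{g_2} \cdots \xrightarrow{g_d} N_d
\]
in $\thick(M)$ with $\ann_R(g_i \cdots g_1) \subseteq \fp_i$ for each $i$. As $1 \notin \fp_d$, their composition is non-zero. By \ref{coghost} we have $\level^G_\T(N_d) > d$, so $\gentime_\T(G) \geq d$.
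\end{proof}

We now recover \cite[Theorem~B]{Letz}; this is not needed for Theorem~\ref{intro:regular}. For an ideal $\fa$ and a graded module $E \neq \fa E$, let $\depth_R(\fa,E)$ be the supremum of the lengths of $E$-regular sequences in $\fa$.

\begin{corollary}\label{depth_leq_Rdim}
Let $\T$ be an Ext-noetherian $R$-linear triangulated category, let $M \in \T$, and set $E = \End^*_\T(M)$. For each ideal $\fa$ with $\fa E \neq E$ one has
\[
\depth_R(\fa,E) \leq \Rdim(\T)\,.
\]
\end{corollary}

\begin{proof}
It suffices to know that depth is at most Krull dimension. We include the usual argument, since $R$ is only graded-commutative. Let $x_1,\ldots,x_t \in \fa$ be an $E$-regular sequence, and let $I_i$ be the annihilator of $E/(x_1,\ldots,x_i)E$. The ideal $I_t$ is proper, so it lies in a prime $\fp_t$.

Suppose that $i \geq 1$ and that $\fp_i \supseteq I_i$ is prime. The multiplicatively closed set $S = \{x_i^n u \mid n \geq 0,\ u \notin \fp_i\}$ does not meet $I_{i-1}$: by regularity of $x_i$, from $x_i^n u \in I_{i-1}$ we would get $u \in I_{i-1} \subseteq \fp_i$. Hence some prime $\fp_{i-1} \supseteq I_{i-1}$ is disjoint from $S$. It is contained in $\fp_i$ and does not contain $x_i \in \fp_i$. By descending induction we obtain $\ann_R(E) \subseteq \fp_0 \subsetneq \cdots \subsetneq \fp_t$.
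\end{proof}

\section{Regular rings}

Let $A$ be a non-zero commutative noetherian ring, placed in degree zero. The bounded derived category $\Db$ of finitely generated modules is $A$-linear, and so is its subcategory $\Perf(A) = \thick(A)$ of perfect complexes. The next result contains Theorem~\ref{intro:regular} and \cite[Theorem~1.2]{Mifune}.

\begin{theorem}\label{rings}
Let $\T$ be $\Perf(A)$ or $\Db$. Then $\dim(A) \leq \Rdim(\T)$, and equality holds if $A$ is regular.
\end{theorem}

\begin{proof}
For $X \in \T$ the $A$-module $\Hom^*_\T(A,X) = H^*(X)$ is finitely generated, and $\End^*_\T(A) = A$. So the inequality is Theorem~\ref{dim_leq_Rdim} with $R = M = A$.

Let $A$ be regular. If $\dim(A) = \infty$ we are done, so assume $d = \dim(A)$ is finite. We recall the standard proof of the upper bound; see \cite[Proposition~2.6]{KK}. A regular local ring has global dimension equal to its Krull dimension \cite[Theorem~19.2]{Matsumura}, so every finitely generated $A$-module has projective dimension at most $d$. It therefore suffices to show that $X \in \thick^{p+1}(A)$ whenever $X \in \T$ and all $H^i(X)$ have projective dimension at most $p$. We use induction on $p$.

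Choose surjections $P^i \to H^i(X)$ from finitely generated projective modules, almost all zero. Lifting them to cycles gives a morphism $P = \bigoplus_i \Sigma^{-i} P^i \to X$. If $p = 0$, take $P^i = H^i(X)$; then $X \cong P \in \thick^1(A)$. If $p > 0$, take the $P^i$ free, so that $P \in \add(A)$. The cohomology modules of the cone $C$ of $P \to X$ are the kernels of the maps $P^i \to H^i(X)$, and these have projective dimension at most $p-1$. By induction $C \in \thick^p(A)$, and the triangle $P \to X \to C \to \Sigma P$ gives $X \in \thick^{p+1}(A)$.
\end{proof}

\begin{remark}
For $M = A$, the proof of Theorem~\ref{dim_leq_Rdim} produces the Koszul complex $N_d$ on elements $x_1^{2n_1+1},\ldots,x_d^{2n_d+1}$ with $x_i \in \fp_i \setminus \fp_{i-1}$. The non-vanishing of $g_d \cdots g_1$ means that
\[
x_1^{n_1} \cdots x_d^{n_d} \notin (x_1^{2n_1+1},\ldots,x_d^{2n_d+1})
\]
for the exponents chosen there. The proofs in \cite{Letz,Mifune} use the exponents $n_i+1$ on the right. For a system of parameters, that stronger statement is a form of Hochster's monomial conjecture, which is why regular sequences or big Cohen--Macaulay algebras enter those proofs. The coghost property allows the larger exponents, and for these the ascending chain condition is enough.
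\end{remark}

\end{document}
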